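\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\tmix}{t_{\rm mix}}

\title{Optimal rates of quasi-stationarity on finite John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a reversible Markov chain on a graph satisfying volume doubling and the Poincar\'e inequality, killed on leaving a finite $\alpha$-John domain of radius $R$. We show that quasi-stationarity is reached, up to periodicity, in order $R^2$ steps. This answers a question of Diaconis, Houston-Edwards and Saloff-Coste, whose bound was $R^{2+\omega}$. Our bound is $(2/\alpha)^{C/\alpha}R^2$, and its dependence on $\alpha$ is optimal. We also estimate the survival probability at all times and the exit position. For $s$-John domains in $\ZZ^d$, order $R^2$ persists when $s<s_d$ and can fail when $s>s_d$, where $s_2=3$ and $s_d=d/(d-2)$ for $d\ge3$.
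\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic ideas and scope}

Run a reversible Markov chain on a graph and kill it when it leaves a finite domain $U$. How long does the chain, conditioned on survival, take to forget its starting point? Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} study this question on graphs that satisfy volume doubling and the Poincar\'e inequality. For an inner-uniform domain of radius $R$ they obtain the sharp answer, order $R^2$ \cite[Corollary 8.11]{DHS}. For the larger class of John domains they obtain $R^{2+\omega}$, where $\omega$ depends on the John parameter \cite[Theorems 7.14 and 7.23]{DHS}. After their Theorem 7.23 they ask whether one can take $\omega=0$, in the square grid or in general.

A simple example from \cite{DHS} shows the difference between the two classes. Take a square in $\ZZ^2$ and remove every other vertex of a long vertical segment. Points on opposite sides of this perforated wall are close to each other, but every wide passage between them is long. The domain is John and is not inner-uniform.

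We prove that $\omega=0$ in general. We then determine how the constant depends on the John parameter, and how far the John condition can be relaxed.

\subsection{The setting and the Doob transform}

Let $(\X,\mathfrak E)$ be a connected, locally finite graph with distance $d(\cdot,\cdot)$ and closed balls $B(x,r)$. It carries vertex weights $\pi(x)>0$ and symmetric weights $\mu_{xy}$, positive exactly on edges, with $\sum_y\mu_{xy}\le\pi(x)$. The chain $(X_t)$ has kernel $K(x,y)=\mu_{xy}/\pi(x)$ for $x\neq y$, with the remaining mass on the diagonal. Put $\bar K=(I+K)/2$ and $V(x,r)=\pi(B(x,r))$. We always assume doubling and ellipticity:
\begin{equation}\label{basic}
V(x,2r)\le DV(x,r)\quad(r>0),\qquad K(x,y)\ge 1/P_e\quad(\{x,y\}\in\mathfrak E).
\end{equation}
Fix $\theta\ge2$ and set $n(r)=2\lceil r^\theta\rceil$.

\begin{description}
\item[Assumption A1($\theta$).] In addition to \eqref{basic}, for every ball $B=B(x,r)$ and every function $f$, with $\pi$-mean $f_B$ on $B$,
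$$\sum_B|f-f_B|^2\pi\le Pr^\theta\sum_{y,z\in B}|f(y)-f(z)|^2\mu_{yz}.$$
\item[Assumption H($\theta$).] In addition to \eqref{basic}, the following holds for every $x$ and every integer $r\ge1$, with $n=n(r)$. If $v\ge0$ satisfies $v(t+1,\cdot)=\bar Kv(t,\cdot)$ on $B(x,2r)$ for all $t\ge0$, then
\begin{equation}\label{PHI}
v(n,y)\le C_H\,v(4n,z),\qquad y,z\in B(x,r).
\end{equation}
\end{description}

Inequality \eqref{PHI} follows from the usual parabolic Harnack inequality PHI($\theta$) of \cite{BaBa} for $\bar K$. By Delmotte's theorem \cite{Del}, \emph{A1($2$) implies H($2$)}, with $C_H$ depending only on $D,P_e,P$. The question of \cite{DHS} is posed under A1($2$). For $\theta>2$, PHI($\theta$) is the condition under which \cite[Lemma 7.11]{DHS} verifies the eigenfunction hypothesis of \cite[Theorem 7.14]{DHS}. Unless stated otherwise, $\ZZ^d$ carries the lazy walk, $\pi\equiv1$ and $\mu\equiv1/(4d)$.

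For $\Omega\subset\X$, let $K_\Omega$ be the restriction of $K$ to $\Omega\times\Omega$ and let $\tau_\Omega=\min\{t\ge0:X_t\notin\Omega\}$. A \emph{domain} is a finite connected set $U\ne\X$ with at least two points. We write $\delta(x)=d(x,\X\setminus U)$, and $d_U$ for the graph distance inside $U$.

Let $\beta_0>\beta_1$ be the two largest eigenvalues of $K_U$. Let $\phi_0>0$ be the eigenfunction for $\beta_0$, extended by zero and normalized by $\pi_U(\phi_0^2)=1$, where $\pi_U=\pi|_U/\pi(U)$. The Doob transform and its reversible probability measure are
$$K_{\phi_0}(x,y)=\frac{K_U(x,y)\phi_0(y)}{\beta_0\phi_0(x)},\qquad \pi_{\phi_0}=\phi_0^2\pi_U.$$
The second largest eigenvalue of $K_{\phi_0}$ is $\beta=\beta_1/\beta_0$. Let $\beta_-$ be its least eigenvalue and $\psi$ a corresponding unit eigenfunction in $L^2(\pi_{\phi_0})$. We study
$$\Phi_t(x,y)=\frac{K^t_{\phi_0}(x,y)}{\pi_{\phi_0}(y)}=\frac{\PP_x(X_t=y,\ \tau_U>t)}{\beta_0^t\phi_0(x)\phi_0(y)\pi_U(y)}$$
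and $\tmix(U)=\min\{t:\max_{x,y}|\Phi_t(x,y)-1|\le1/2\}$. A bound on $|\Phi_t-1|$ also controls the law of $X_t$ given $\tau_U>t$; see \cite[Theorem 7.9]{DHS}.

\subsection{The main results}

A domain $U$ is \emph{$\alpha$-John} with center $o$, where $0<\alpha\le1$, if each $x\in U$ is joined to $o$ by a path $x=x_0,\dots,x_m=o$ with $\delta(x_i)\ge\alpha(1+i)$. The \emph{John radius} is the least $R$ for which all these paths can be chosen with $m\le R$.

\begin{theo}\label{th-John}
Assume {\rm H($\theta$)}; for $\theta=2$ it suffices to assume {\rm A1($2$)}. There is $C=C(\theta,D,P_e,C_H)$ such that the following holds, with $\Gamma=(2/\alpha)^{C/\alpha}$, for every $\alpha$-John domain with center $o$ and John radius $R$.
\begin{enumerate}
\item $\Gamma^{-1}R^{-\theta}\le1-\beta\le C(\alpha R)^{-\theta}$.
\item For $t\ge\Gamma R^\theta$ and $x,y\in U$,
$$\big|\Phi_t(x,y)-1-\beta_-^t\psi(x)\psi(y)\big|\le e^{-t/(\Gamma R^\theta)},\qquad |\beta_-^t\psi(x)\psi(y)|\le\Gamma|\beta_-|^{t/2}.$$
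\item For $y\notin U$, the probability $\PP_o(X_{\tau_U}=y)$ is within a factor $\Gamma$ of
\begin{equation}\label{exit}
\frac1{(1-\beta_0)\pi(U)}\sum_{z\in U}\phi_0(z)\mu_{zy}.
\end{equation}
\end{enumerate}
\end{theo}

No aperiodicity is assumed. The term containing $\beta_-$ accounts for all periodic or nearly periodic behavior. It is absorbed in the error when $1+\beta_-\ge cR^{-\theta}$, for instance for lazy chains, and then $\tmix(U)$ is of order $R^\theta$.

The next theorem describes earlier times. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

\begin{theo}\label{th-local}
In the setting of Theorem \ref{th-John} there are constants $A,c,C$, now depending also on $\alpha$, with the following property. Let $x\in U$, let $t$ be an integer with $1\le t\le(\delta(o)/2)^\theta$, and put
$$r=t^{1/\theta},\qquad Z=\{z\in U:\ d_U(x,z)\le Ar,\ \delta(z)\ge2r\}.$$
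Then $\phi_0(y)\le C\max_Z\phi_0$ whenever $d_U(x,y)\le2r$. Moreover,
$$\PP_x(\tau_U>t)\asymp\PP_x\big(X\text{ visits }\{\delta\ge r\}\text{ before }\tau_U\big)$$
and
$$c\,\frac{\phi_0(x)}{\max_Z\phi_0}\le\PP_x(\tau_U>t)\le C\,\frac{\phi_0(x)}{\min_Z\phi_0}.$$
\end{theo}

The form of $\Gamma$ cannot be improved, and the Harnack assumption cannot be replaced by A1($\theta$) when $\theta>2$.

\begin{theo}\label{th-sharp}
\begin{enumerate}
\item Let $d\ge2$. There is $c>0$ such that, for every small $\alpha$, $\ZZ^d$ contains $\alpha$-John domains of arbitrarily large John radius $R$ with $1-\beta\le\alpha^{c/\alpha}R^{-2}$.
\item Let $\theta>2$. There are graphs satisfying {\rm A1($\theta$)} with fixed constants, and in them $\alpha$-John domains with fixed $\alpha$ and $R\to\infty$, such that $1-\beta\le CR^{2-2\theta}=o(R^{-\theta})$.
\end{enumerate}
\end{theo}

Finally, we allow much narrower passages. For $s>1$ and $R\ge1$, write $U\in J_s(o,\alpha,R)$ if $\delta(o)\ge\alpha R$ and each $x\in U$ is joined to $o$ by a path $x_0,\dots,x_m$ in $U$ with
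$$m\le R,\qquad\delta(x_i)\ge\alpha R\,(i/R)^s.$$
These classes increase with $s$. They are discrete versions of the $s$-John domains of \cite{SS}.

\begin{theo}\label{th-s}
Let $d\ge2$ and $s_d=1+2/\max\{1,d-2\}$.
\begin{enumerate}
\item If $1<s<s_d$, every $U\in J_s(o,\alpha,R)$ in $\ZZ^d$ has $\tmix(U)\asymp R^2$, with constants depending only on $d,s,\alpha$.
\item If $s>s_d$, there are $\alpha,\varepsilon>0$ and domains $U\in J_s(o,\alpha,R)$ in $\ZZ^d$, with $R\to\infty$, such that $\tmix(U)\ge R^{2+\varepsilon}$.
\end{enumerate}
\end{theo}

\subsection{A short guide}

In \cite{DHS}, the loss $R^\omega$ arises in a Poincar\'e inequality weighted by $\phi_0^2$. We estimate survival probabilities instead. Near the boundary, $\phi_0$ is at worst polynomially small, while the chance of staying there for long is exponentially small.

This idea comes from the study of intrinsic ultracontractivity \cite{DS} for diffusions. Continuous John domains are known to have that property; see \cite{Ban,BB,Cip} and, on manifolds, \cite[Theorem 7.2]{ABM}. After the preliminaries of Section \ref{sec-H}, Section \ref{sec-gen} adapts the box argument of Bass and Burdzy \cite{BB} to an arbitrary finite domain. The resulting criterion is a quantitative discrete counterpart of Aikawa's capacitary width test \cite{Aik}. Section \ref{sec-John} applies it to John domains, keeping track of $\alpha$. Formula \eqref{exit} was obtained in \cite{DHS2} when the Doob transform satisfies a parabolic Harnack inequality, as it does in inner-uniform domains.

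Section \ref{sec-local} proves Theorem \ref{th-local}. Carleson estimates with several reference points were used for harmonic functions in Euclidean John domains by Aikawa, Hirata and Lundh \cite{AHL}.

Section \ref{sec-s} treats $s$-John domains. The closest earlier result is in \cite{BB}, where the critical order $1/3$ is found for twisted H\"older domains. It corresponds to $s=3$ in every dimension, but those domains satisfy a uniform capacity condition. We impose no such condition, and the threshold is lower when $d\ge4$. Section \ref{sec-ex} contains the examples.

\section{Harnack inequalities and chains of balls}\label{sec-H}

In Sections \ref{sec-H}--\ref{sec-John} we assume H($\theta$), and $c,C$ denote positive constants depending only on $\theta,D,P_e,C_H$. Put $\nu=\log_2D$. Write $p^\Omega_t(x,y)=K^t_\Omega(x,y)/\pi(y)$, define $\bar p^\Omega_t$ likewise from $\bar K$, and omit $\Omega$ when $\Omega=\X$. We first derive the standard consequences of \eqref{PHI} in the form we need.

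\begin{lem}\label{lem-heat}
Let $r\ge0$ be an integer and $n=n(r)$. Then
\begin{align}
p_n(x,y)&\le C\big(V(x,r)V(y,r)\big)^{-1/2},\label{upper}\\
\bar p_t^{B(x,3r)}(y,z)&\ge c/V(x,r)\qquad(y,z\in B(x,r),\ 7n\le t\le9n).\label{lower}
\end{align}
\end{lem}

\begin{proof}
The case $r=0$ is trivial. Apply \eqref{PHI} to $\bar p_t(x,\cdot)$ and sum over $z$ against $\pi$. This gives $\bar p_n(x,x)\le C_H/V(x,r)$. In $\bar K^n=2^{-n}\sum_j\binom njK^j$ the even $j$ carry half of the weight, and $p_j(x,x)$ is non-increasing along even $j$. Hence $p_n(x,x)\le2\bar p_n(x,x)$, and Cauchy--Schwarz gives \eqref{upper}.

Let $\Omega=B(x,2r)$. Apply \eqref{PHI} to the function equal to $1$ for $t<n$ and to $\bar K_\Omega^{t-n}\mathbf 1_\Omega$ for $t\ge n$. We get $\bar K_\Omega^j\mathbf 1_\Omega(y)\ge1/C_H$ for $j\le3n$. So, given $j\in[n,3n]$, some $z'\in\Omega$ has $\bar p_j^{B(x,3r)}(y,z')\ge c/V(x,r)$. Choose $z''\in B(x,r)$ within distance $r$ of $z'$. Two applications of \eqref{PHI}, centered at $z''$ and then at $x$, carry this bound to $(j+3n,z'')$ and then to $(j+6n,z)$.
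\end{proof}

\begin{lem}\label{lem-surv}
For every domain $U$, $z\in U$ and $t\ge0$,
$$\PP_z(\tau_U>t)\ge c\,e^{-Ct/\delta(z)^\theta},\qquad\beta_0\ge e^{-C/\delta(z)^\theta}.$$
\end{lem}

\begin{proof}
Moving back and forth along an edge gives $\PP_z(\tau_U>t)\ge P_e^{-t}$. This suffices if $t$ or $\delta(z)$ is bounded. Otherwise iterate \eqref{lower} with $r=\lfloor\delta(z)/4\rfloor$. The $\bar K$-chain survives $4t$ steps with probability at least $ce^{-Ct/r^\theta}$. These steps include at least $t$ steps of the $K$-chain, except with probability at most $e^{-t/2}$, which is negligible in comparison. This proves the first bound. For the second, take $t$-th roots and let $t\to\infty$.
\end{proof}

Now fix a domain $U$ and a point $o\in U$, and set
$$\rho=\delta(o),\qquad\kappa=\rho^{-\theta},\qquad B_o=B(o,\rho/4),\qquad\delta_*=\min\{\delta,\rho\}.$$
Let $\mathcal S$ be the set of functions $u\ge0$ on $U$ with $K_Uu\le(1+\kappa)u$. It contains $\phi_0$ and is closed under minima. For $u\in\mathcal S$ and a stopping time $\sigma$, optional stopping gives
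\begin{equation}\label{stop}
\EE_x[u(X_\sigma);\ \sigma\le t,\ \sigma<\tau_U]\le e^{\kappa t}u(x).
\end{equation}
Let $\underline u(x)$ be the minimum of $u$ on $B(x,\delta_*(x)/20)$. The quasi-hyperbolic length of a path $\gamma=(x_0,\dots,x_m)$ in $U$ is $|\gamma|_*=\sum_{i=0}^m1/\delta_*(x_i)$.

\begin{lem}\label{lem-chain}
There is $C_1$ such that, for $u\in\mathcal S$ and any path $\gamma$ in $U$ from $x$ to $y$,
$$\underline u(y)\le e^{C_1(1+|\gamma|_*)}\,\underline u(x).$$
Moreover, $\phi_0\le C\underline{\phi_0}$.
\end{lem}

\begin{proof}
We first claim that $\underline u(x)\asymp\underline u(y)$ if $d(x,y)\le\max\{1,\delta_*(x)/20\}$. If $\delta_*(x)<20$, this follows from $u(z)\le2P_eu(z')$ for neighbors $z,z'\in U$. Otherwise put $r=\lfloor\delta_*(x)/4\rfloor$. Since $u\ge c\bar K_U^{7n(r)}u$, \eqref{lower} shows that the minimum of $u$ on $B(x,r)$ is at least $c$ times its mean there. The two balls defining $\underline u(x)$ and $\underline u(y)$ lie in $B(x,r)$, and each has a fixed fraction of its volume. The claim follows.

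Now move along $\gamma$, jumping from $x_i$ forward by $\max\{1,\lfloor\delta_*(x_i)/20\rfloor\}$ steps. Each complete jump uses at least $1/80$ of quasi-hyperbolic length, so there are at most $1+80|\gamma|_*$ jumps. For the last assertion, apply \eqref{PHI} to $((1+\beta_0)/2)^t\phi_0$.
\end{proof}

\section{A criterion for arbitrary finite domains}\label{sec-gen}

\begin{defin}
Let $q(x)$ be the least value of $|\gamma|_*$ over paths in $U$ from $x$ to $o$. Put $U_k=\{x\in U:q(x)>k\}$ and $w(\Omega)=\max_x\EE_x\tau_\Omega$. Define
$$N=\min\Big\{j\ge1:\sum_{k\ge j}w(U_k)\le\rho^\theta\Big\},\qquad M=e^N+\max_{x\in U}\frac{\pi(U)}{V(x,\rho)}.$$
\end{defin}

Since $M\ge e$, constants can be absorbed into powers of $M$.

\begin{theo}\label{th-gen}
For every domain $U$ and $o\in U$, the following hold.
\begin{enumerate}
\item $M^{-C}\rho^{-\theta}\le1-\beta\le C\rho^{-\theta}$.
\item For $t\ge C\rho^\theta$ and $x,y\in U$, we have $|\beta_-^t\psi(x)\psi(y)|\le M^C|\beta_-|^{t/2}$ and
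$$\big|\Phi_t(x,y)-1-\beta_-^t\psi(x)\psi(y)\big|\le M^Ce^{-(1-\beta)t/12}.$$
\item For $y\notin U$, $\PP_o(X_{\tau_U}=y)$ is within a factor $M^C$ of \eqref{exit}.
\end{enumerate}
\end{theo}

The main step is the following form of the box argument.

\begin{lem}\label{lem-box}
There is an integer $t_0\le C\rho^\theta$ such that, for $u\in\mathcal S$ and $x\in U$,
$$\PP_x(\tau_U>t_0)\,\min_{B_o}u\le M^Cu(x).$$
\end{lem}

\begin{proof}
We may assume $\min_{B_o}u=1$. Then $u\ge e^{-C_1(1+q)}$ by Lemma \ref{lem-chain}. Put $A=6(C_1+1)$ and, for $j\ge1$,
$$k_j=2^jN,\qquad\sigma_j=\tau_{U_{k_j}},\qquad t_j=Ak_jw(U_{k_j}).$$
The times $\sigma_j$ are non-increasing in $j$ and vanish for large $j$. Since $w(U_k)$ is non-increasing,
$$\sum_{j\ge1}t_j\le2A\sum_{k\ge N}w(U_k)\le t_0:=\lceil2A\rho^\theta\rceil.$$

Call stage $j$ \emph{slow} if $\sigma_j-\sigma_{j+1}>t_j$. Iterating Markov's inequality gives $\PP_z(\tau_\Omega>t)\le2e^{-t/(3w(\Omega))}$ for nonempty $\Omega$. Hence, given the past at time $\sigma_{j+1}$, stage $j$ is slow with probability at most $2e^{-Ak_j/3}=2e^{-(C_1+1)k_{j+1}}$.

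On $\{\tau_U>t_0\}$, let $i\ge1$ be the least index such that no stage $j\ge i$ is slow. Then $G_i=\{\sigma_i\le t_0,\ \sigma_i<\tau_U\}$ occurs, and stage $i-1$ is slow if $i\ge2$. On $G_i$ we have $q(X_{\sigma_i})\le k_i$, so \eqref{stop} gives $\PP_x(G_i)\le Ce^{C_1k_i}u(x)$. Therefore
\[\PP_x(\tau_U>t_0)\le Cu(x)\Big(e^{2C_1N}+\sum_{i\ge2}2e^{-k_i}\Big).\qedhere\]
\end{proof}

The next lemma shows that a spectral gap leaves room for only one eigenvalue near $-1$.

\begin{lem}\label{lem-neg}
The second smallest eigenvalue $\beta'$ of $K_{\phi_0}$, counted with multiplicity, satisfies $1+\beta'\ge(1-\beta)/6$.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be orthonormal eigenfunctions for the two smallest eigenvalues, and let $f=f_1\cos\vartheta+f_2\sin\vartheta$. The mean of $|\cos|$ is less than $0.64$. So the average of $\pi_{\phi_0}(|f|)$ over $\vartheta$ is at most $0.64\,\pi_{\phi_0}\big(\sqrt{f_1^2+f_2^2}\big)\le0.64\sqrt2$. For some $\vartheta$, then, $|f|$ has variance at least $1/6$, and
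\[1+\beta'\ge1+\langle K_{\phi_0}f,f\rangle\ge1-\langle K_{\phi_0}|f|,|f|\rangle\ge(1-\beta)/6.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-gen}]
By Lemma \ref{lem-surv}, $\beta_0^t\asymp1$ for $t\le C\rho^\theta$. Let $n=n(\rho)$. By \eqref{upper}, $p_n^U\le CM/\pi(U)$. Since $\beta_0^n\phi_0=K_U^n\phi_0$ and $\pi_U(\phi_0)\le1$, we get $\phi_0\le CM$. Hence
\begin{equation}\label{survlow}
\beta_0^t\phi_0(x)=K_U^t\phi_0(x)\le CM\,\PP_x(\tau_U>t),\qquad t\ge0.
\end{equation}

\emph{The resolvent.} Consider
$$Q=\kappa\big((1+\kappa)I-K_U\big)^{-1}=\frac\kappa{2+\kappa}\sum_{t\ge0}(1+\kappa/2)^{-t}\bar K_U^t.$$
Each column $Q(\cdot,z)$ belongs to $\mathcal S$. So does
$$h(x)=\pi(B_o)\min_{z\in B_o}Q(x,z)/\pi(z).$$
Summing \eqref{lower} over $t$, with $r=\lfloor\rho/4\rfloor$, shows that $h\ge c$ on $B_o$. Lemma \ref{lem-box} and \eqref{survlow} now give $\phi_0\le M^Ch$. In other words,
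\begin{equation}\label{Qlow}
Q(x,z)\ge M^{-C}\phi_0(x)\frac{\pi(z)}{\pi(B_o)},\qquad x\in U,\ z\in B_o.
\end{equation}
By reversibility and the normalization of $\phi_0$, for $z\in B_o$,
\begin{equation}\label{philow}
\phi_0(z)\ge Q\phi_0(z)=\sum_x\frac{Q(x,z)}{\pi(z)}\phi_0(x)\pi(x)\ge M^{-C}.
\end{equation}

\emph{The spectral gap.} We have $Q\phi_0=a_0\phi_0$ with $a_0=\kappa/(\kappa+1-\beta_0)\le1$. By \eqref{Qlow} and \eqref{philow}, every row of the Markov kernel $Q(x,z)\phi_0(z)/(a_0\phi_0(x))$ dominates $M^{-C}\pi|_{B_o}/\pi(B_o)$. Doeblin's bound on its second eigenvalue reads
$$\frac{\kappa+1-\beta_0}{\kappa+1-\beta_1}\le1-M^{-C}.$$
Thus $1-\beta\ge\beta_0-\beta_1\ge M^{-C}\kappa$.

The upper bound is trivial if $\rho<8$. Otherwise $U$ contains two disjoint balls of radius $\rho/8$ with no edge between them. Apply Lemma \ref{lem-surv} to each ball. The min-max principle gives $\beta_1\ge1-C\rho^{-\theta}$.

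\emph{Convergence.} Put $t_1=2t_0+n$, an even integer. The Markov property and reversibility give
\begin{equation}\label{three}
p^U_{t_1}(x,y)\le\PP_x(\tau_U>t_0)\,\PP_y(\tau_U>t_0)\,\max p_n^U.
\end{equation}
Lemma \ref{lem-box} with $u=\phi_0$, together with \eqref{philow}, yields $\Phi_{t_1}\le M^C$. Expand $\Phi_t(x,y)=\sum_i\lambda_i^t\psi_i(x)\psi_i(y)$ in orthonormal eigenfunctions of $K_{\phi_0}$. We have just shown that $\sum_i\lambda_i^{t_1}\psi_i(x)^2\le M^C$. By Lemma \ref{lem-neg}, all terms except those of $1$ and $\psi$ have $|\lambda_i|\le1-(1-\beta)/6$. Cauchy--Schwarz gives both bounds in (2) for $t\ge2t_1$.

\emph{The exit position.} Let $G=(I-K_U)^{-1}$. The function
$$H(x)=\PP_x(X_{\tau_U}=y)=\sum_{z\in U}G(x,z)K(z,y)$$
is harmonic in $U$, with boundary values $\mathbf 1_{\{y\}}$. By \eqref{PHI} and reversibility,
$$\pi(B_o)H(o)\asymp\sum_{B_o}H\pi=\sum_{z\in U}G\mathbf 1_{B_o}(z)\mu_{zy}.$$
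By \eqref{philow}, $G\mathbf 1_{B_o}\le M^CG\phi_0$. Since $G-GQ=Q/\kappa\ge0$, \eqref{Qlow} gives $G\mathbf 1_{B_o}\ge GQ\mathbf 1_{B_o}\ge M^{-C}G\phi_0$. Finally, $G\phi_0=\phi_0/(1-\beta_0)$ and $c\pi(U)/M\le\pi(B_o)\le\pi(U)$.
\end{proof}

\section{John domains}\label{sec-John}

Let $U$ be $\alpha$-John with center $o$ and John radius $R$, and fix John paths of length at most $R$. One of them has length $R$, so
$$\alpha(1+R)\le\rho\le1+R.$$
Along the path from $x$,
$$\delta_*(x_i)\ge\max\{\delta_*(x)-i,\ \alpha(1+i)\}\ge\alpha(\delta_*(x)+i)/3.$$
Therefore
\begin{equation}\label{qh}
|(x_0,\dots,x_j)|_*\le\frac3\alpha\Big(1+\log\Big(1+\frac j{\delta_*(x)}\Big)\Big).
\end{equation}
For $1\le a\le\rho/2$, let $x^{[a]}$ be the point of index $\lfloor2a/\alpha\rfloor$ on this path, or $o$ if the path is shorter. Then $d_U(x,x^{[a]})\le2a/\alpha$ and $\delta(x^{[a]})\ge2a$.

Let $W_a=\{x\in U:\delta(x)<a\}$, which is empty for $a\le1$. Put $a'=\lceil3a/\alpha\rceil$. An \emph{$a$-trial} from $y\in W_a$ runs the chain until it leaves $W_a$, leaves $B(y,3a')$, or completes $7n(a')$ steps.

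\begin{lem}\label{lem-trial}
Let $1\le a\le\rho/2$. An $a$-trial lasts at most $C(a/\alpha)^\theta$ steps, stays within distance $13a/\alpha$ of its start, and ends outside $W_a$ with probability at least $c\alpha^\nu$. In particular, $w(W_a)\le C\alpha^{-\nu-\theta}a^\theta$.
\end{lem}

\begin{proof}
Only the probability needs proof. The ball $B(y^{[a]},a)$ misses $W_a$, lies in $B(y,a')$, and has volume at least $c\alpha^\nu V(y,a')$. By \eqref{lower}, with probability at least $c\alpha^\nu$ the unkilled $\bar K$-chain reaches this ball within $7n(a')$ steps without leaving $B(y,3a')$. That chain is the $K$-chain with pauses inserted, so the same holds for the $K$-chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-John}]
By \eqref{qh} and $R\le\rho/\alpha$,
$$q(x)\le\frac3\alpha\log\frac{6\rho}{\alpha\delta_*(x)}.$$
Put $a_k=6\rho\alpha^{-1}e^{-\alpha k/3}$. As soon as $a_j\le\rho/2$, we have $U_k\subset W_{a_k}$ for all $k\ge j$, and Lemma \ref{lem-trial} gives
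$$\sum_{k\ge j}w(U_k)\le C\alpha^{-\nu-2\theta-1}e^{-\theta\alpha j/3}\rho^\theta.$$
Hence $N\le C\alpha^{-1}\log(2/\alpha)$. Also $\pi(U)\le V(x,2R)\le C\alpha^{-\nu}V(x,\rho)$ for $x\in U$. Thus $M\le(2/\alpha)^{C/\alpha}$. Apply Theorem \ref{th-gen}, and enlarge the constant in $\Gamma$ to absorb the prefactor in (2).
\end{proof}

\section{Point-wise bounds at all times}\label{sec-local}

We keep the notation of Section \ref{sec-John}, but constants may now depend on $\alpha$. Fix $x,t,r$ as in Theorem \ref{th-local}. Let $U(x,a)$ be the connected component of $x$ in $U\cap B(x,a)$.

We first choose $A$. If $y,y'\in U(x,3r)$ satisfy $d_U(y,y')>5r/\alpha$, then $y^{[r]}$ and $y'^{[r]}$ are more than $r$ apart. Both lie in $B(x,5r/\alpha)$. By doubling, a subset of $U(x,3r)$ whose mutual inner distances exceed $5r/\alpha$ has bounded size. The values of $d_U(x,\cdot)$ on $U(x,3r)$ form an interval of integers, so they are at most $Cr$. We can therefore fix $A$ so that $y^{[r]}\in Z$ for all $y\in U(x,3r)$.

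Lemma \ref{lem-chain} and \eqref{qh} now give a constant $\eta>0$ such that, for $y\in U(x,3r)$ and $u\in\mathcal S$,
\begin{equation}\label{poly}
\min_Z\underline u\le C\Big(1+\frac r{\delta(y)}\Big)^\eta u(y),\qquad\phi_0(y)\le C\Big(1+\frac r{\delta(y)}\Big)^\eta\max_Z\phi_0.
\end{equation}

\begin{lem}[Carleson estimate]\label{lem-Car}
We have $\phi_0\le C\max_Z\phi_0$ on $U(x,2r)$.
\end{lem}

\begin{proof}
Let $y$ maximize $F(y)=\phi_0(y)(3r-d(x,y))^\eta$ over $U(x,3r)$, and put $b=3r-d(x,y)>0$. Then $\phi_0\le2^\eta\phi_0(y)$ on $U(y,b/2)$.

By Lemma \ref{lem-trial}, there is a constant $m$ such that $m$ successive $a$-trials fail to leave $W_a$ with probability at most $2^{-\eta-2}$. Take $a=\epsilon b$, where the constant $\epsilon\le1/3$ is so small that $m$ trials move the chain by at most $b/2$ and last a time $t'$ with $\beta_0^{-t'}\le2$. The latter is possible by Lemma \ref{lem-surv}.

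Start at $y$, and let $\sigma$ be the end of the $m$-th trial, or $\tau_{W_a}$ if that comes first. In particular $\sigma=0$ if $y\notin W_a$. Optional stopping and \eqref{poly} give
$$\phi_0(y)=\EE_y[\beta_0^{-\sigma}\phi_0(X_\sigma)]\le\tfrac12\phi_0(y)+C(r/a)^\eta\max_Z\phi_0.$$
So $\max F\le Cr^\eta\max_Z\phi_0$. On $U(x,2r)$ we have $F\ge r^\eta\phi_0$.
\end{proof}

\begin{lem}\label{lem-locbox}
Let $\zeta=\min\{t,\tau_{B(x,r)}\}$. For every $u\in\mathcal S$,
$$\PP_x(\zeta<\tau_U)\,\min_Z\underline u\le Cu(x).$$
\end{lem}

\begin{proof}
We may assume $\min_Z\underline u=1$. For $j\ge0$ put $a_j=2^{-j}r$ and $\sigma_j=\tau_{W_{a_j}}$. Split the time from $\sigma_{j+1}$ to $\sigma_j$ into $a_j$-trials, and call stage $j$ slow if there are more than $\epsilon j^2$ of them. Given the past at $\sigma_{j+1}$, this has probability at most $(1-c)^{\lfloor\epsilon j^2\rfloor}$. Since $\sum j^22^{-j}<\infty$, we can fix $\epsilon$ so that the stages that are not slow together last at most $t$ steps and move the chain by at most $r$.

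On $\{\zeta<\tau_U\}$, let $i\ge0$ be the least index such that no stage $j\ge i$ is slow. Then $\sigma_i\le\zeta$, the event
$$G_i=\{\sigma_i\le t,\ \sigma_i<\tau_U,\ X_{\sigma_i}\in U(x,r)\}$$
occurs, and stage $i-1$ is slow if $i\ge1$. On $G_i$ we have $\delta(X_{\sigma_i})\ge a_i$. So \eqref{stop} and \eqref{poly} give $\PP_x(G_i)\le C2^{\eta i}u(x)$. The lemma follows because $\sum_i2^{\eta i}(1-c)^{\lfloor\epsilon(i-1)^2\rfloor}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-local}]
Lemma \ref{lem-Car} gives the first assertion. The function $h(y)=\PP_y(\tau_{W_r}<\tau_U)$ is the probability of visiting $\{\delta\ge r\}$ before $\tau_U$. It belongs to $\mathcal S$, and $\underline h=1$ on $Z$. By Lemmas \ref{lem-surv} and \ref{lem-locbox},
$$c\,h(x)\le\PP_x(\tau_U>t)\le\PP_x(\zeta<\tau_U)\le Ch(x).$$
Lemma \ref{lem-locbox} with $u=\phi_0$ gives the upper bound in terms of $\min_Z\phi_0$. For the lower bound, use optional stopping and Lemma \ref{lem-Car}:
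\[\phi_0(x)=\EE_x[\beta_0^{-\zeta}\phi_0(X_\zeta);\ \zeta<\tau_U]\le C\,\PP_x(\zeta<\tau_U)\max_Z\phi_0.\qedhere\]
\end{proof}

\begin{cor}\label{cor-IU}
For all $t\ge1$ and $x,y\in U$,
$$c\le\frac{\PP_x(\tau_U>t)}{\beta_0^t\phi_0(x)}\le C(1+R^\theta/t)^C,\qquad\Phi_t(x,y)\le C(1+R^\theta/t)^C.$$
If $1+\beta_-\ge c_0R^{-\theta}$, then $|\Phi_t-1|\le Ce^{-ct/R^\theta}$ for all $t\ge R^\theta$, with constants depending also on $c_0$.
\end{cor}

\begin{proof}
The lower bound is \eqref{survlow}. By \eqref{philow}, \eqref{qh} and Lemma \ref{lem-chain}, $\phi_0\ge c(\delta_*/\rho)^C$. Together with doubling, this gives both upper bounds for bounded $t$. The maxima of the two quantities are non-increasing in $t$, so it remains to treat $C\le t\le(\rho/2)^\theta$. There the first bound follows from Theorem \ref{th-local}. The second follows as in \eqref{three}, by splitting $t$ into three comparable parts and using \eqref{upper}. Combining it with Theorem \ref{th-John} gives the last assertion.
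\end{proof}

This is the convergence estimate of \cite[Theorems 7.14 and 7.23]{DHS} with $\omega=0$.

\begin{rem}
If $U$ is inner-uniform, any two points of $Z$ are joined by a path of bounded quasi-hyperbolic length, so $\max_Z\phi_0\asymp\min_Z\phi_0$. Theorem \ref{th-local} then gives the Carleson and survival estimates of \cite[Theorem 8.9 and Corollary 8.24]{DHS}, and extends them to $\theta>2$.
\end{rem}

\section{Beyond John domains}\label{sec-s}

We prove Theorem \ref{th-s}(1). Constants depend on $d,s,\alpha$. In Lemma \ref{lem-trial} the chain aimed at a single ball. To reach the exponent $s_d$, it must aim at a whole string of balls along the path to $o$.

Let $U\in J_s(o,\alpha,R)$, so that $\rho\asymp R$. Summing $1/\delta_*$ along the path from $x$ gives $q(x)\le CR^{s-1}$, and $q(x_i)\le C(R/\ell)^{s-1}$ for $i\ge\ell\ge1$. Fix an integer $\ell$ with $1\le\ell\le\rho/4$, and put
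$$b=\max\{1,\alpha R(\ell/R)^s\}\le\ell.$$

If $d(x,o)\le2\ell$, then $q(x)\le C$. Otherwise, for each $j=\ell,\ \ell+2\lceil b\rceil,\ \ell+4\lceil b\rceil,\dots$ not exceeding $2\ell$, pick a point $z_j$ on the path with $d(x,z_j)=j$. The balls $B(z_j,b/2)$ are disjoint and lie in $U$. On their union $\Sigma$,
$$q\le C_2(R/\ell)^{s-1}.$$
We take $C_2$ larger than the constants in the preceding bounds on $q$.

We have $|\Sigma|\asymp\ell b^{d-1}$, and a ball of radius $u\ge b$ contains at most $Cub^{d-1}$ points of $\Sigma$. Let $Y$ count the visits of the unkilled walk to $\Sigma$ up to time $6\ell^2$. The classical Gaussian bounds for the lazy walk give
$$\EE_xY\ge c\,\ell^{3-d}b^{d-1},\qquad\max_y\PP_y(X_t\in\Sigma)\le C(b/\sqrt t)^{d-1}\quad(t\ge b^2).$$
Thus $\max_y\EE_yY$ is at most $Cb\ell$ if $d=2$, and at most $Cb^2\log(2\ell/b)$ if $d\ge3$. Since $\EE_xY\le\PP_x(Y>0)\max_y\EE_yY$,
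\begin{equation}\label{hit}
\PP_x(Y>0)\ge c\,(b/\ell)^{(d-3)_+}/\log(2\ell/b).
\end{equation}

Let $k$ exceed a large constant. If $k>C_2R^{s-1}$, then $U_k$ is empty. Otherwise take $\ell=\lceil R(C_2/k)^{1/(s-1)}\rceil$. Then $\ell\asymp Rk^{-1/(s-1)}$, $\ell\le\rho/4$ and $\ell/b\le Ck$. For each $x\in U_k$ the set $\Sigma$ is defined and misses $U_k$. So \eqref{hit} gives
$$w(U_k)\le CR^2\,k^{(d-3)_+-2/(s-1)}\log k.$$
The right-hand side is summable exactly when $s<s_d$. In that case $N\le C$ and $M\le C$. Since the walk is lazy, $0\le\beta_-\le\beta$, and Theorem \ref{th-gen} gives $\tmix(U)\le CR^2$. The reverse inequality follows from $\max|\Phi_t-1|\ge\beta^t$ and $1-\beta\le CR^{-2}$.\qed

\section{Some explicit examples}\label{sec-ex}

\subsection{Symmetric dumbbells}

Both parts of Theorem \ref{th-sharp} rest on one computation. Let $\X=\ZZ\times\ZZ^{d-1}$, with points $(i,y)$. The edges are those of the grid, possibly with diagonals added. Suppose that \eqref{basic} holds and that the weights are invariant under translations in $y$ and under $i\mapsto-i$. Write $\pi(i,y)=\pi_i$, and let $m_i$ be the total weight of the edges from one vertex of column $i$ to column $i+1$. Let
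$$U=\{(i,y):\ |i|\le\Lambda+2Aa,\ |y|_\infty<h_{|i|}\}.$$
Here $1\le h_i\le2a$ in the corridor $i\le\Lambda$, and $h_i=Aa$ in the two rooms beyond it. Put $F_i=\big(\sum_y\phi_0(i,y)^2\big)^{1/2}$.

Multiply the eigenvalue equation by $\phi_0\pi$ and sum over column $i$. The edges within the column contribute at least $c\pi_ih_i^{-2}F_i^2$. Applying Cauchy--Schwarz to the other edges and dividing by $F_i$, we get
$$m_i(F_{i+1}-F_i)-m_{i-1}(F_i-F_{i-1})\ge\big(ch_i^{-2}-(1-\beta_0)\big)\pi_iF_i.$$
A tent function in one room shows that $1-\beta_0\le C(Aa)^{-2}$. Fix a large integer $A$, depending only on $D,P_e,d$. Since $F_{-1}=F_1$, summation gives
\begin{equation}\label{flux}
m_i(F_{i+1}-F_i)\ge c\sum_{j=1}^i\pi_jh_j^{-2}F_j,\qquad0\le i\le\Lambda.
\end{equation}
In particular, $F$ is non-decreasing on $[0,\Lambda+1]$. Finally, the odd test function $\max\{-1,\min\{1,i/j\}\}$ gives
\begin{equation}\label{test}
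1-\beta\le2j^{-2}\,\pi_{\phi_0}(|i|\le j)\qquad\text{if }\ \pi_{\phi_0}(|i|\le j)\le1/2.
\end{equation}

\subsection{The dependence on $\alpha$}

We prove Theorem \ref{th-sharp}(1) with a corridor that narrows towards each room. In $\ZZ^d$, take a large even integer $n$ and any integer $b\ge1$. Put
$$a=nb,\qquad\Lambda=na,\qquad h_i=\lceil(\Lambda+a-i)/n\rceil\quad(0\le i\le\Lambda).$$

From a point of a room, move to the center of that room. From a point of the corridor, move to the axis, always reducing a largest coordinate of $y$ in absolute value. On these initial parts we can arrange $\delta(x_j)\ge c(1+j)$. Then follow the axis to the origin. On the axis inside a room, $\delta\ge b$ and at most $Cnb$ steps have been used. At $(i,0)$ in the corridor, $\delta\ge h_{|i|}$ and at most $Cnh_{|i|}$ steps have been used. So $U$ is $\alpha$-John for every $\alpha\le c_1/n$, with John radius $R\asymp\Lambda$.

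Since $h_i$ is non-increasing in the corridor, \eqref{flux} gives $F_{i+h_i}\ge(1+c)F_i$ for $1\le i\le\Lambda-h_i$. A jump $i\mapsto i+h_i$ multiplies $\Lambda+a-i$ by at least $1-2/n$. So at least $cn\log n$ jumps fit between $\Lambda/2$ and $\Lambda-a$, and
$$\pi_{\phi_0}(|i|\le\Lambda/2)\le\frac{(\Lambda+1)F_{\Lambda/2}^2}{aF_{\Lambda-a}^2}\le2n\,e^{-cn\log n}.$$
Given a small $\alpha$, let $n$ be the largest even integer below $c_1/\alpha$. Then \eqref{test} gives $1-\beta\le\alpha^{c/\alpha}R^{-2}$ for every $b$.\qed

\subsection{The Harnack assumption when $\theta>2$}

We prove Theorem \ref{th-sharp}(2). Take $\ZZ^2$ with diagonal edges, so that balls are squares. For a large integer $n$, put
$$\pi_i=(1+\operatorname{dist}(i,n\ZZ))^{\theta-1},\qquad\mu_{xy}=\tfrac1{16}\min\{\pi(x),\pi(y)\}.$$
Ellipticity is clear. Doubling follows from
$$\sum_{|j-i|\le r}\pi_j\asymp(1+r)\min\{n,\ 1+r+\operatorname{dist}(i,n\ZZ)\}^{\theta-1}.$$

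By Cauchy--Schwarz, the weighted Poincar\'e constant of an interval $I$ of $r$ points is at most $C(\sum_I\pi_j)(\sum_I\pi_j^{-1})$. If $I$ is at distance at least $r$ from $n\ZZ$, this is at most $Cr^2$. If $I$ is closer and $r\le n$, it is at most $Cr^\theta$, because $\sum_{j\ge1}j^{1-\theta}<\infty$. If $r>n$, it is at most $C(r/n)^2n^\theta\le Cr^\theta$. Tensorizing with an unweighted interval proves A1($\theta$), uniformly in $n$.

Take $a=n$, $\Lambda=3n$, and $h_i=n$ in the corridor. This domain is John with a fixed $\alpha$ and $R\asymp n$. Since $m_{2n}=3/16$, \eqref{flux} gives $F_{2n+1}\ge cn^{\theta-2}F_n$. Comparing with the columns $2n<i\le3n$, we find $\pi_{\phi_0}(|i|\le n)\le Cn^{4-2\theta}$. By \eqref{test}, $1-\beta\le Cn^{2-2\theta}$.\qed

\subsection{A network of thin tubes}

We prove Theorem \ref{th-s}(2). The domain is a large room crossed by a network of tubes. The tubes provide the paths to the center. Their walls kill the walk in the room only slowly, and the walk is very unlikely to pass through them.

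\paragraph{Construction.} The classes $J_s$ increase with $s$, and $s_d(d-3)<d-1$. So we may assume $s(d-3)<d-1$. Fix a small $\epsilon=\epsilon(d,s)$. Let $2\ell$ be a large power of $8$, and put $L_k=2^k\ell$. Let $m$ be the largest integer with $2^{ms}\le\epsilon L_m$, and put $\Lambda=L_m\asymp\ell^{s/(s-1)}$.

Set $b_0=0$. For $1\le k\le m$, let $b_k$ be the power of $8$ in $[2^{ks},8\cdot2^{ks})$. Each $b_k$ is either at most $\ell/4$ or a multiple of $2\ell$. Also
\begin{equation}\label{bk}
b_k+1\asymp\Lambda(L_k/\Lambda)^s,\qquad(b_k+1)/L_k\le9\epsilon\,2^{-(m-k)(s-1)}.
\end{equation}

Let $g_k(x)$ be the second largest of the numbers $\operatorname{dist}(x_i,L_k\ZZ)$, $1\le i\le d$. It is the sup-norm distance from $x$ to the lines of the grid of mesh $L_k$. In the cube $\mathcal Q=[-\Lambda,\Lambda]^d\cap\ZZ^d$, define the network and the room by
$$\mathcal N=\{g_k\le b_k\text{ for some }0\le k\le m\},\qquad\mathcal T=\{g_k\ge b_k+2\text{ for all }0\le k\le m\}.$$
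No edge joins $\mathcal N$ to $\mathcal T$. A \emph{door} is a cube $v+[-2,2]^d$, where all coordinates of $v\in\mathcal Q$ are odd multiples of $\ell$ and $g_k(v)\ge b_k+\ell/2$ for $1\le k\le m$. Let $U$ be the union of $\mathcal N$, $\mathcal T$ and all doors.

\paragraph{The domain is $s$-John.} We first join each $x\in U$ to $\ell\ZZ^d\cap\mathcal Q$ by a path in $U$ of length at most $C\ell$. This is clear for points of doors. If $g_k(x)\le b_k$, move the $d-1$ coordinates nearest to $L_k\ZZ$ towards $L_k\ZZ$ until they are multiples of $\ell$, and then adjust the last coordinate.

If $x\in\mathcal T$, let $v$ be the center of a cell of the grid of mesh $2\ell$ that contains $x$ and lies in $\mathcal Q$. Suppose that $k\ge1$ and $\operatorname{dist}(x_i,L_k\ZZ)\ge b_k+2$. Because $b_k\le\ell/4$ or $2\ell$ divides $b_k$, the same inequality holds for all integers between $x_i$ and $v_i$, and $\operatorname{dist}(v_i,L_k\ZZ)\ge b_k+\ell/2$. So $v$ is the center of a door. Move each coordinate towards $v_i$ until $|x_i-v_i|\le2$. This also preserves $g_0\ge2$, so the path stays in $\mathcal T$ and reaches the door.

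Next follow lines of mesh $\ell$, for at most $d\ell$ steps, to a point $v_0\in\ell\ZZ^d$ with $|v_0|_\infty<\Lambda$. Obtain $v_{k+1}$ from $v_k$ by rounding the coordinates towards zero to multiples of $L_{k+1}$, one at a time. Then $v_m=0$. Between $v_k$ and $v_{k+1}$ we have $g_k=0$ and $\delta\ge b_k+1$, and at most $CL_k$ steps have been used in total. On the initial part, $\delta\ge1=b_0+1$. Finally $\delta(0)\ge b_m+1$. By \eqref{bk}, $U\in J_s(0,\alpha,R)$ with $R=C\Lambda$ and $\alpha$ independent of $\ell$.

\paragraph{The walk survives in the room.} Put $\lambda=\Lambda^{-2}+\ell^{-\max\{2,d-1\}}$. We claim that the top eigenvalue of $K_{\mathcal T}$ is at least $1-C\lambda$. Let $f$ be the minimum of the functions
$$1,\qquad2(1-|x|_\infty/\Lambda)_+,\qquad\frac{(g_k-b_k-1)_+}{b_k+1}\quad(0\le k\le m).$$
It is supported in $\mathcal T$. The set $\{g_k\le2b_k+3\}$ occupies a fraction at most $C_d((b_k+1)/L_k)^{d-1}$ of $\mathcal Q$. By \eqref{bk}, for small $\epsilon$, $f=1$ on a fixed fraction of $\mathcal Q$. The Rayleigh quotient of $f$ is therefore at most
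$$C\Lambda^{-2}+C\sum_k(b_k+1)^{d-3}L_k^{1-d}\le C(\Lambda^{-2}+\ell^{1-d}),$$
where we used $s(d-3)<d-1$. This proves the claim for $d\ge3$. For $d=2$, since $\mathcal T$ is nonempty there is a door center $v$, and $\mathcal T$ contains the square $v+[2,\ell/2-2]^2$. This proves the claim in that case too.

The same eigenvalue bound holds for the central cube $\mathcal C=[-b_m,b_m]^d\cap\ZZ^d$. The operators $K_{\mathcal T}$ and $K_{\mathcal C}$ are positive semidefinite. Taking traces, for each $t$ we find $x\in\mathcal T$ and $y\in\mathcal C$ with
\begin{equation}\label{diag}
K_U^t(x,x)\,K_U^t(y,y)\ge c\Lambda^{-2d}e^{-C\lambda t}.
\end{equation}

\paragraph{The walk rarely reaches the center.} Consider a trajectory in $U$ from $\mathcal T$ to $\mathcal C$. Its last visit to the union of $\mathcal T$ and the doors takes place in a door, say with center $v$. For the next $\ell/2-3$ steps it stays at sup-norm distance less than $\ell/2$ from $v$. There $g_k>b_k$ for all $k\ge1$, so it has not reached $\mathcal C$, and its positions have the form $v+je_i$ with $3\le|j|<\ell/2$. Each such point has a neighbor outside $U$. Summing over the time of the last visit gives
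\begin{equation}\label{off}
K_U^t(x,y)\le t\,\big(1-\tfrac1{4d}\big)^{\ell/2-3},\qquad x\in\mathcal T,\ y\in\mathcal C.
\end{equation}

At $t=\tmix(U)$ we have $1/2\le\Phi_t\le3/2$, and hence
$$K_U^t(x,y)^2\ge\tfrac19K_U^t(x,x)K_U^t(y,y).$$
Since $\Lambda$ and $1/\lambda$ are polynomial in $\ell$, \eqref{diag} and \eqref{off} force
$$\tmix(U)\ge c\,\ell/\lambda\ge c\min\{\ell\Lambda^2,\ \ell^{\max\{3,d\}}\}$$
for large $\ell$. Now $R^2\asymp\ell^{2s/(s-1)}$, and $\max\{3,d\}>2s/(s-1)$ exactly when $s>s_d$.\qed

\section{Summary and concluding remarks}

For the rate of convergence to quasi-stationarity, John domains behave as well as inner-uniform domains. In $\ZZ^d$ the worst constant in front of $R^2$ is $\exp(\Theta(\alpha^{-1}\log\alpha^{-1}))$ as $\alpha\to0$. Order $R^2$ persists for $s$-John domains below the threshold $s_d$.

We have not decided the endpoint $s=s_d$. We also do not obtain two-sided bounds for $K_U^t(x,y)$ at times much smaller than $R^\theta$. The perforated wall suggests that such bounds in John domains must involve more than the inner distance between $x$ and $y$.

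\begin{thebibliography}{99}
\bibitem{Aik} H. Aikawa, Intrinsic ultracontractivity via capacitary width, \emph{Rev. Mat. Iberoam.} 31 (2015), 1041--1106.
\bibitem{ABM} H. Aikawa, M. van den Berg and J. Masamune, Intrinsic ultracontractivity for domains in negatively curved manifolds, arXiv:2103.11560.
\bibitem{AHL} H. Aikawa, K. Hirata and T. Lundh, Martin boundary points of a John domain and unions of convex sets, \emph{J. Math. Soc. Japan} 58 (2006), 247--274.
\bibitem{Ban} R. Ba\~nuelos, Intrinsic ultracontractivity and eigenfunction estimates for Schr\"odinger operators, \emph{J. Funct. Anal.} 100 (1991), 181--206.
\bibitem{BaBa} M. T. Barlow and R. F. Bass, Stability of parabolic Harnack inequalities, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1501--1533.
\bibitem{BB} R. F. Bass and K. Burdzy, Lifetimes of conditioned diffusions, \emph{Probab. Theory Related Fields} 91 (1992), 405--443.
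\bibitem{Cip} F. Cipriani, Intrinsic ultracontractivity of Dirichlet Laplacians in nonsmooth domains, \emph{Potential Anal.} 3 (1994), 203--218.
\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J. Funct. Anal.} 59 (1984), 335--395.
\bibitem{Del} T. Delmotte, Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoam.} 15 (1999), 181--232.
\bibitem{DHS} P. Diaconis, K. Houston-Edwards and L. Saloff-Coste, Analytic-geometric methods for finite Markov chains with applications to quasi-stationarity, arXiv:1906.04877.
\bibitem{DHS2} P. Diaconis, K. Houston-Edwards and L. Saloff-Coste, Gambler's ruin estimates on finite inner uniform domains, arXiv:1906.04879.
\bibitem{SS} W. Smith and D. A. Stegenga, H\"older domains and Poincar\'e domains, \emph{Trans. Amer. Math. Soc.} 319 (1990), 67--100.
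\end{thebibliography}

\end{document}
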